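\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\title{Extremes for Gaussian subordination:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the maxima of a measurable moving-window transform of a stationary Gaussian vector process. Bai and D\"uker identified their limit law when the Gaussian process is a causal moving average whose coefficients satisfy a strengthened form of Berman's condition. Assuming only that the covariance tends to zero, we characterize the Gaussian processes for which the formula behind this limit is valid for all transforms: it holds for every measurable transform if and only if it holds for every real convex one. If the covariance is $o(1/\log\log h)$, it is even enough that the linear transforms, which are Gaussian sequences, obey the classical Gumbel law uniformly. For instantaneous transforms of a scalar process this needs no rate, so the Gumbel law for the process itself forces extremal index one for all its transforms. In particular, the theorem of Bai and D\"uker holds under Berman's condition alone, and that condition is necessary when the covariance decreases in norm. The results also cover processes for which the anti-clustering condition $D'(u_n)$ fails. The proof is a second moment argument with a convex truncation.
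\end{abstract}

\section{Introduction}

Consider a stationary sequence $\{Y_k\}_{k\in\Z}$ in $\R^d$, and write $M_n$ for the componentwise maximum of $Y_1,\dots,Y_n$. We are concerned with the behavior of
\[
\P(M_n\le u_n),\qquad n\to\infty,
\]
for thresholds $u_n\in\R^d$ with $n\P(Y_0\nleq u_n)=O(1)$, when $\{Y_k\}$ is a transform of a stationary Gaussian process. Inequalities between vectors are read componentwise.

For a scalar Gaussian sequence with covariance $\gamma$, \citet{berman} showed that the maximum has the same Gumbel limit as in the i.i.d.\ case if $\gamma(h)\log h\to0$. Weaker sufficient conditions were given by \citet{llr78} and, in continuous time, by \citet{mittal}; see also \citet[Chapter 4]{llr}. Under slower regular decay other limits appear \citep{my,lm}. The classical tool here is the normal comparison lemma, which is tied to half-lines.

The exceedance set of a nonmonotone transform can be an arbitrary Borel set, and much less is known. \citet{sh} used hypercontractivity to obtain a Poisson limit for moving averages with polynomially decaying covariance. The closest work to ours is that of \citet{bd}, who extended this method to moving-window transforms of vector processes
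\begin{equation}\label{eq:BD}
X_k=\sum_{l\ge0}\Psi_l\varepsilon_{k-l},\qquad \Psi_l=o\big(l^{-1/2}(\log l)^{-1}\big),\qquad \det\Psi_0\ne0,
\end{equation}
with i.i.d.\ standard Gaussian $\varepsilon_k$. Condition \eqref{eq:BD} is strictly stronger than Berman's. Since the proof conditions on past innovations, it excludes, for example, the covariance $\sin(h)/h$. A Poisson limit for general events also appears in \citet[Proposition C.6]{zf}, under a bound on sums of correlations that rules out long memory.

We ask which Gaussian processes satisfy the limit theorem for \emph{all} transforms. The answer, Theorem \ref{thm:main}, is that irregular transforms create no obstruction of their own. If the limit theorem fails for some transform, it fails for a convex one, and under a very weak rate it already fails within the class of linear ones.

The proof has two parts. First, we split off a small independent copy of the Gaussian process, which turns the limit theorem into a law of large numbers. Such splittings are familiar from \citet{chatterjee} and \citet{bl}, and we control nearby times by hypercontractivity, as \citet{sh} and \citet{bd} do. Second, we transfer the law of large numbers from convex functions to arbitrary ones. This uses size-biasing and a truncated second moment, both standard in Gaussian multiplicative chaos \citep{shamov,berestycki}. What is new is the truncation. We keep a time point if the observation there can be perturbed without the sample leaving a certain convex set. By convexity, any two such observations can be perturbed simultaneously, which averages out the fine structure of the exceedance set.

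\subsection{The basic model}

Let $\{X_k\}$ be a centered stationary Gaussian process in $\R^{d_0}$, not identically zero. Our only standing assumption is
\begin{equation}\label{eq:mix}
\Gamma(h):=\E X_hX_0'\to0,\qquad h\to\infty.
\end{equation}
Fix $m\ge0$ and let $Y_k=G(X_k,\dots,X_{k-m})$, with $G$ measurable and $\R^d$-valued.

Let $D$ be the rank of the covariance matrix of the window $(X_k,\dots,X_{k-m})$. A fixed linear map turns the window into a standard normal vector $W_k\in\R^D$, of which the window is in turn a linear function. We therefore write
\[
Y_k=G(W_k),\qquad \Sigma_h=\E W_hW_0',\qquad r_h=\|\Sigma_h\|,
\]
where $\|\cdot\|$ is the Euclidean or operator norm. Thus $r_h$ is the canonical correlation of two windows at lag $h$, and
\begin{equation}\label{eq:rGamma}
c\|\Gamma(h)\|\le r_h\le C\max_{|i|\le m}\|\Gamma(h+i)\|.
\end{equation}
Here and below, $c$ and $C$ are positive constants whose values may change.

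Fix an integer $\ell\ge0$ with $\sup_{h>\ell}r_h<1$; one exists by \eqref{eq:mix}. If all finite-dimensional covariance matrices of $\{X_k\}$ are nonsingular, we can take $\ell=m$. This is the case under \eqref{eq:BD} \citep[Lemma 3.11]{bd}, and always when $d_0=1$ \citep[Proposition 5.1.1]{brockwell}.

\subsection{The runs formula and the extremal index}

The following formulation, in the spirit of \citet{obrien}, does not presuppose that any limit exists.

\begin{Def}
The transform $G$ satisfies the \emph{runs formula} if, whenever $n\P(Y_0\nleq u_n)=O(1)$,
\begin{equation}\label{eq:runs}
\P(M_n\le u_n)-\exp\big\{-n\P(Y_0\nleq u_n,\ Y_1\le u_n,\dots,Y_\ell\le u_n)\big\}\to0.
\end{equation}
\end{Def}

Suppose that, for thresholds $u_n=u_n(\tau)$,
\[
n\P(Y_0\nleq u_n)\to-\log H(\tau)\in(0,\infty),\qquad \P(Y_1\le u_n,\dots,Y_\ell\le u_n\mid Y_0\nleq u_n)\to\theta_\ell(\tau).
\]
Then \eqref{eq:runs} says exactly that
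\begin{equation}\label{eq:index}
\P(M_n\le u_n(\tau))\to H(\tau)^{\theta_\ell(\tau)},
\end{equation}
so that $\theta_\ell$ is the multivariate extremal index. Theorem 2.1 of \citet{bd} is \eqref{eq:index}, with $\ell=m$, under \eqref{eq:BD}.

\section{Main results}

\subsection{Reduction to convex and to linear transforms}

Let $\ol\Phi$ be the standard normal tail function, and define $t_n(p)$ by $n\ol\Phi(t_n(p))=p$.

\begin{Thm}\label{thm:main}
Assume \eqref{eq:mix} and fix $m\ge0$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The runs formula holds for every $d$ and every measurable $G:\R^D\to\R^d$.
\item The runs formula holds for every convex $G:\R^D\to\R$.
\item For all measurable $f_n\ge0$ with $\E f_n(W_0)\le1$ and $\sup f_n=o(n)$,
\[
\E\Big|\frac1n\sum_{k=1}^nf_n(W_k)-\E f_n(W_0)\Big|\to0.
\]
\end{enumerate}
They imply \eqref{eq:runs} also for transforms that depend on $n$, and they imply
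\begin{enumerate}[label=(\alph*),start=4]
\item for every $\tau>0$,
\[
\sup_{\|a\|=1}\Big|\P\Big(\max_{1\le k\le n}a'W_k\le t_n(\tau)\Big)-e^{-\tau}\Big|\to0.
\]
\end{enumerate}
If $D=1$, or if $\Gamma(h)\log\log h\to0$, then (d) is equivalent to (a)--(c).
\end{Thm}

Condition (d) is the conclusion of Berman's theorem for the Gaussian sequences $\{a'W_k\}$, uniformly in $a$. For $d_0=1$ and $m=\ell=0$ the theorem reads as follows.

\begin{Cor}\label{cor:scalar}
Let $\{X_k\}$ be a stationary standard Gaussian sequence whose covariance tends to zero. Suppose that $\P(\max_{k\le n}X_k\le t_n(\tau))\to e^{-\tau}$ for all $\tau>0$. Then, for all Borel sets $A_n$ with $n\P(X_0\in A_n)\to\tau<\infty$,
\[
\P(X_1\notin A_n,\dots,X_n\notin A_n)\to e^{-\tau}.
\]
\end{Cor}

Under \eqref{eq:mix}, every sufficient condition for the classical Gumbel law is therefore sufficient for all instantaneous transforms.

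\begin{Rem}
We do not know whether (d) implies (a) when $D\ge2$ and $\Gamma(h)\log\log h\not\to0$. The equivalence of (a), (b) and (c) holds in that case too.
\end{Rem}

\subsection{Conditions on the covariance}

\begin{Thm}\label{thm:cov}
Assume \eqref{eq:mix}.
\begin{enumerate}[label=(\roman*)]
\item Statements (a)--(d) hold if
\begin{equation}\label{eq:suff}
\frac1n\sum_{\sqrt n\le h\le n}\big(n^{2r_h}-1\big)\to0.
\end{equation}
In particular, they hold for every $m$ if $\Gamma(h)\log h\to0$, or if $\sum_h\|\Gamma(h)\|^p<\infty$ for some $0<p<\infty$.
\item Each of (a)--(d) implies
\begin{equation}\label{eq:nec}
\#\{1\le h\le n:\|\Gamma(h)\|\log n>\eta\}=o(n)\quad\text{for every }\eta>0.
\end{equation}
In particular, if $\|\Gamma(h)\|$ is eventually nonincreasing, each of (a)--(d) is equivalent to $\Gamma(h)\log h\to0$.
\end{enumerate}
\end{Thm}

Thus \eqref{eq:index} holds under Berman's condition, with no moving average representation. Condition \eqref{eq:suff} is a second moment condition, of the type used by \citet{llr78} for Gaussian maxima. Theorem \ref{thm:main} reaches further, as the next example shows. Recall that $D'(u_n)$ requires
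\[
\lim_{k\to\infty}\limsup_{n\to\infty}\ n\sum_{1\le h\le n/k}\P(X_0>u_n,X_h>u_n)=0.
\]

\begin{Exa}\label{ex}
Let $g_i=4^{-i}$ and $b_i=\lceil n_i^{3g_i/2}\rceil$, $i\ge1$, where the integers $n_i$ increase so fast that $b_{i+1}>n_i^2$ and $g_{i+1}\log n_i/\log\log n_i\to\infty$. Put
\[
X_k=\sqrt{2/3}\,\varepsilon_k+\sum_{i\ge1}\sqrt{g_i}\,Z^{(i)}_k.
\]
Here the Gaussian sequences on the right are independent, $\{\varepsilon_k\}$ is i.i.d.\ standard, and $Z^{(i)}$ has covariance $\ind\{b_i\text{ divides }h\}(1-|h|/n_i)_+$. Then \eqref{eq:mix} holds, and so does (a) with $m=0$. However, for $u_n=t_n(1)$ the upper limit in $D'(u_n)$ is infinite for every $k$. See Section \ref{sec:cov}.
\end{Exa}

\section{Preliminaries}

In this section $\{W_k\}$ is any stationary Gaussian sequence in $\R^N$ with standard normal marginals and $r_h=\|\Sigma_h\|\to0$. We put
\[
R=\sqrt{2\log n},
\]
take $n$ large, and usually suppress it in the notation.

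\subsection{Averaging and hypercontractivity}

Let $\mu$ and $\phi$ be the standard Gaussian measure and density, and note that $n\mu(\|z\|>2R)\to0$. Write $\ol f=n^{-1}\sum_{k=1}^nf(W_k)$. We call a sequence $f=f_n$ \emph{averaging} if $\E|\ol f-\mu(f)|\to0$. This property is unaffected by changes of size $o(1)$ in $L^1(\mu)$.

For $|\rho|\le1$, the Mehler transform is $T_\rho f(x)=\int f(\rho x+\sqrt{1-\rho^2}\,y)\,\mu(dy)$. It is symmetric with respect to $\mu$, preserves convexity, and satisfies $T_{\rho_1}T_{\rho_2}=T_{\rho_1\rho_2}$. Write $W=\rho U+\sqrt{1-\rho^2}\,V$ with independent copies $U,V$ of the whole process. Conditioning on $U$ gives
\begin{equation}\label{eq:contr}
\E|\ol{T_\rho f}-\mu(f)|\le\E|\ol f-\mu(f)|.
\end{equation}

We use hypercontractivity in the following form; see \citet[Chapter 5]{janson} and \citet[Proposition 3.3]{bd}. If $\xi_1,\xi_2$ are jointly Gaussian standard vectors with $\|\E\xi_1\xi_2'\|\le r\le1$, and $f\ge0$, then
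\begin{equation}\label{eq:hyper}
\E f(\xi_1)f(\xi_2)\le\mu(f^{1+r})^{2/(1+r)}.
\end{equation}
Let $n\mu(A)=O(1)$ and $\rho=1-\kappa/R^2\in[0,1]$. Since $2/(1+\rho^2)\ge2-\rho$,
\begin{equation}\label{eq:small}
n\mu(A)^{2/(1+\rho^2)}\le Ce^{-\kappa/2}.
\end{equation}
By \eqref{eq:hyper} with $r=\rho^2$, the function $f=nT_\rho\ind_A$ has $\mu(f^2)\le Cne^{-\kappa/2}$. Hence
\begin{equation}\label{eq:trunc}
\mu\big(f\,\ind\{f>ne^{-\kappa/4}\}\big)\le Ce^{-\kappa/4}.
\end{equation}

\subsection{From maxima to a law of large numbers}

We call a sequence of Borel sets $A=A_n$ \emph{isolated} if $n\mu(A)=O(1)$ and, for some $\eta>0$,
\[
\sup_{h\ne0}\P(W_0\in A,W_h\in A)=O(n^{-1-\eta}).
\]
Put $L=e^R=n^{o(1)}$ and $\delta=\sup_{h>L}r_h$. A sequence $\kappa=\kappa_n\le R$ is \emph{admissible} if $\kappa\to\infty$ and $\kappa\delta\to0$. Any sequence tending to infinity slowly enough is admissible.

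\begin{Pro}\label{pro:cox}
Let $A$ be isolated, $\kappa$ admissible and $\rho=1-\kappa/R^2$. Then
\[
\P(W_1\notin A,\dots,W_n\notin A)-e^{-n\mu(A)}\to0
\]
if and only if $nT_\rho\ind_A$ is averaging.
\end{Pro}

\begin{proof}
Write $W=\rho U+\sigma V$ as above, with $\sigma=\sqrt{1-\rho^2}\le\sqrt{2\kappa}/R$. Let $\P_U$ denote probability given $U$. Time indices range over $1,\dots,n$. Set
\[
E_k=\{W_k\in A,\ \|V_k\|\le4\sqrt\kappa\},\quad p_k=\P_U(E_k),\quad\lambda=\sum_kp_k,\quad\Lambda=\sum_kT_\rho\ind_A(U_k).
\]
Given $W_k=x$, the vector $V_k$ is $N(\sigma x,\rho^2I)$, and $\|\sigma x\|\le3\sqrt\kappa$ if $\|x\|\le2R$. Therefore
\begin{equation}\label{eq:loss}
\E|\Lambda-\lambda|=n\P(W_1\in A,\ E_1^c)\to0.
\end{equation}
The two sums
\[
e_1=\sum_{|j-k|\le2L}p_jp_k,\qquad e_2=\sum_{0<|j-k|\le L}\P_U(E_j\cap E_k)
\]
have means tending to zero. Indeed, $\E e_2=O(Ln^{-\eta})$. Only finitely many lags have $r_h>1/2$, so \eqref{eq:hyper} and \eqref{eq:small} give
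\[
\E e_1\le n\sum_{|h|\le2L}\mu(A)^{2/(1+\rho^2r_h)}\le Ce^{-\kappa/2}+CLn^{-1/3}.
\]

Fix $q$. Consider $q$ groups of one or two indices each, with different groups more than $L$ apart. The nonzero eigenvalues of the covariance matrix of $(V_0,V_h)$ are bounded below uniformly in $h$, because $r_h\to0$. After standardization, the $V$-vectors of the groups thus have cross-covariances $O(\delta)$, and they have norms $O(\sqrt\kappa)$ on the events $E_k$. On this region their joint density is $1+O(\kappa\delta)$ times the product of their densities. Consequently, the $\P_U$-probability of the intersection of these $E_k$ factorizes over the groups, up to a uniform factor $1+o(1)$.

Let $S$ count the $k$ for which $E_k$ occurs but no $E_j$ with $0<|j-k|\le L$ does. Only $L$-separated tuples contribute to its $q$th conditional factorial moment, which is therefore at most $(1+o(1))\lambda^q$. For a lower bound, keep the $2L$-separated tuples and use a union bound over the offending index $j$. This gives
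\[
(1-o(1))\lambda^q-q(q-1)e_1\lambda^{q-2}-2qe_2\lambda^{q-1}.
\]
As $\lambda$ is tight, the Bonferroni inequalities yield $\P_U(S=0)-e^{-\lambda}\to0$ in probability. Together with \eqref{eq:loss} and $\E e_2\to0$, this shows
\[
\P(W_1\notin A,\dots,W_n\notin A)-\E e^{-\Lambda}\to0.
\]
Finally, $\Lambda$ has the law of $\ol{nT_\rho\ind_A}$, and its mean $y=n\mu(A)$ is bounded. For $x\ge0$,
\[
c\min(|x-y|,|x-y|^2)\le e^{-x}-e^{-y}+e^{-y}(x-y)\le2|x-y|.
\]
So $\E e^{-\Lambda}-e^{-y}\to0$ if and only if $\E|\Lambda-y|\to0$.
\end{proof}

\subsection{Comparison with a convex function}

The next proposition is the main step. It uses the following condition:
\begin{equation}\label{eq:sparse}
\text{for some }\eta_n\to0,\quad \mathcal B=\{(k,j)\in\{1,\dots,n\}^2:r_{j-k}>\eta_nR^{-2}\}\ \text{ has }o(n^2)\text{ elements.}
\end{equation}
We write $|Q|$ for the Lebesgue measure of a set $Q$.

\begin{Pro}\label{pro:convex}
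Assume \eqref{eq:sparse}. Let $f\ge0$ vanish outside the ball of radius $2R$, with $\mu(f)\le1$ and $\sup f=o(n)$, and put $\nu=f\mu$. For $x$ with $f(x)>0$, let
\begin{equation}\label{eq:Q}
Q_x=\{s:\|s\|\le1,\ |a(x)'s|\le\Delta(x)/16\},
\end{equation}
where the unit vector $a(x)$ and $\Delta(x)\in(0,1]$ are measurable in $x$. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item There is a closed convex set $K$ with $n\mu(K^c)\to0$ such that, for all these $x$, the conditions $\|s\|\le1$ and $x+s,x-s\in K$ imply $s\in32Q_x$.
\item There is a convex averaging function $w\ge0$ with $\mu(w)\le1$ and $\int(\|z\|w+\|\nabla w\|)\,d\mu=O(R)$, such that
\begin{equation}\label{eq:dom}
\int\frac{\ind\{z\in x+2Q_x\}}{|Q_x|}\,\nu(dx)\le Cw(z)\phi(z),\qquad z\in\R^N.
\end{equation}
\end{enumerate}
Then $f$ is averaging.
\end{Pro}

\begin{proof}
Regard $W=(W_1,\dots,W_n)$ as a point of $(\R^N)^n$, and let
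\[
\mathcal E=\{\ol w\le2,\ W_1\in K,\dots,W_n\in K\}.
\]
This is a closed convex set with $\P(\mathcal E)\to1$. Since $w$ is averaging, $\E[\ol w;\mathcal E^c]\to0$. Define
\[
W^{k,z}_j=W_j+\Sigma_{j-k}(z-W_k),\qquad j=1,\dots,n.
\]
The sample $W^{k,z}$ has the law of $W$ given $W_k=z$.

\medskip\noindent\emph{Step 1: pairs in $\mathcal B$ are negligible for $w$.} We show that
\begin{equation}\label{eq:badw}
\frac1{n^2}\sum_{(k,j)\in\mathcal B}\E[w(W_k)w(W_j);\mathcal E]\to0.
\end{equation}
Let $\mathbb Q$ be the product measure, of mass at most one, under which $k$ is uniform, $z$ has distribution $w\mu$, and $W$ has its own law. Under $\mathbb Q$, the distribution of $W^{k,z}$ has density $\ol w$ with respect to the law of $W$. As $w$ is averaging, it follows that
\[
\frac1n\sum_jw(W_j^{k,z})-\mu(w)\to0\quad\text{in }\mathbb Q\text{-measure.}
\]
On the other hand, convexity gives
\[
\frac1n\sum_{j:(k,j)\notin\mathcal B}w(W_j^{k,z})\ge\ol w-\frac1n\sum_{j:(k,j)\in\mathcal B}w(W_j)-\eta_n\,\frac{\|z-W_k\|}R\,\frac{\ol{\|\nabla w\|}}R.
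\]
The second term on the right has $\mathbb Q$-integral at most $\#\mathcal B/n^2$. The two fractions in the last term are bounded in $L^1(\mathbb Q)$. So the right side is $\mu(w)+o(1)$ in measure. Hence $S:=n^{-1}\sum_{j:(k,j)\in\mathcal B}w(W_j^{k,z})$ tends to zero in measure. The left side of \eqref{eq:badw} is at most $\int\min(2,S)\,d\mathbb Q$, which proves the claim.

\medskip\noindent\emph{Step 2: truncation.} Call $k$ \emph{stable} if $f(W_k)>0$ and $W^{k,z}\in\mathcal E$ for all $z\in W_k+Q_{W_k}$. Put
\[
F=\frac1n\sum_kf(W_k)\ind\{k\text{ stable}\}.
\]
The set $\{z:W^{k,z}\in\mathcal E\}$ is convex. If it omits a point $z_0\in x+Q_x$, it omits one of $z_0\pm s$ for each $s\in Q_x$. It then omits a subset of $x+2Q_x$ of volume at least $|Q_x|/2$. By \eqref{eq:dom},
\begin{equation}\label{eq:stable}
0\le\E(\ol f-F)\le\frac Cn\sum_k\int\P(W^{k,z}\notin\mathcal E)\,w(z)\,\mu(dz)=C\,\E[\ol w;\mathcal E^c]\to0.
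\end{equation}

\medskip\noindent\emph{Step 3: moving two observations at once.} We claim that, if $r_{j-k}\le1/2$,
\begin{equation}\label{eq:pair}
\E[f(W_k)f(W_j);\ k,j\text{ stable}]\le C\,\E[w(W_k)w(W_j);\mathcal E].
\end{equation}
Write $\Sigma=\Sigma_{j-k}$. Condition on the residual of the regression of $W$ on $(W_k,W_j)$, which is independent of this pair. Then $W$ is an affine function of $(W_k,W_j)=(x,y)$, and $\mathcal E$ becomes a convex set $\mathcal S\subset\R^{2N}$. Passing from $W$ to $W^{k,x+s}$ keeps the residual and adds $(s,\Sigma s)$ to $(x,y)$. Passing to $W^{j,y+s}$ keeps the residual and adds $(\Sigma's,s)$.

Suppose both indices are stable at $(x,y)$, and let $s_1\in Q_x$, $s_2\in Q_y$. Then $\mathcal S$ contains $(x,y)\pm(s_1,\Sigma s_1)$ and $(x,y)\pm(\Sigma's_2,s_2)$. In particular, $y\pm\Sigma s_1$ and $x\pm\Sigma's_2$ lie in $K$. By (i), $\Sigma s_1\in32Q_y$ and $\Sigma's_2\in32Q_x$. The symmetric set
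\[
P=\big\{\tfrac1{64}(s_1+\Sigma's_2,\ \Sigma s_1+s_2):s_1\in Q_x,\ s_2\in Q_y\big\}
\]
therefore satisfies
\[
P\subset Q_x\times Q_y,\qquad(x,y)+P\subset\mathcal S,\qquad|P|\ge c|Q_x||Q_y|.
\]
The second property uses the convexity of $\mathcal S$, and the third uses $\|\Sigma\|\le1/2$.

Let $g$ be the density of $(W_k,W_j)$ with respect to $\mu\otimes\mu$. Its logarithm is a quadratic polynomial with uniformly bounded Hessian. Since $P$ is symmetric and uniformly bounded, the mean of $\log g$ over $(x,y)+P$ is at least $\log g(x,y)-C$. Jensen's inequality now gives
\[
g(x,y)\le\frac C{|Q_x||Q_y|}\int_{x+Q_x}\int_{y+Q_y}(g\ind_{\mathcal S})(z_1,z_2)\,dz_2\,dz_1.
\]
Integrate against $\nu\otimes\nu$ over the pairs $(x,y)$ at which both indices are stable, and apply \eqref{eq:dom} in each variable. The result is at most $C\iint(g\ind_{\mathcal S})(z_1,z_2)w(z_1)w(z_2)\,\mu(dz_1)\mu(dz_2)$. Averaging over the residual proves \eqref{eq:pair}.

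\medskip\noindent\emph{Step 4: the second moment.} There are $O(n)$ pairs with $r_{j-k}>1/2$, and they contribute $O(\sup f/n)=o(1)$ to $\E F^2$. The other pairs in $\mathcal B$ contribute $o(1)$, by \eqref{eq:pair} and \eqref{eq:badw}. For pairs outside $\mathcal B$ we have $g(x,y)=1+O(\eta_n)$ when $\|x\|,\|y\|\le2R$. Thus $\E F^2\le\mu(f)^2+o(1)$. With \eqref{eq:stable}, this gives $F-\mu(f)\to0$ in $L^2$, and then $\ol f-\mu(f)\to0$ in $L^1$.
\end{proof}

\section{Proofs of the main results}

We return to the standardized windows $W_k\in\R^D$. For Borel sets $A=A_n$ with $n\mu(A)=O(1)$, the runs formula takes the form
\begin{equation}\label{eq:sets}
\P(W_1,\dots,W_n\notin A)-\exp\{-n\P(W_0\in A;\ W_1,\dots,W_\ell\notin A)\}\to0.
\end{equation}
Changing $A$ on a set of measure $o(1/n)$ changes each term by $o(1)$. If $A$ is isolated, the exponent is $-n\mu(A)+o(1)$.

\subsection{Convex test functions}

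Write $t(p)=t_n(p)$. By Mills' ratio, uniformly for $|\log p|+|y|=O(\log R)$,
\begin{equation}\label{eq:mills}
t(p)=R+o(1),\qquad n\ol\Phi\big(t(p)+y/R\big)=p\,e^{-(1+o(1))y}.
\end{equation}
Let $\zeta$ be standard normal. For a unit vector $a\in\R^D$ and $R^{-D-1}\le p\le1$, put
\[
\psi_{a,p}(z)=\frac{(a'z-t(p))_+}{\E(\zeta-t(p))_+},\qquad\text{where }\ \E(\zeta-t(p))_+\sim\frac p{nR}.
\]
This is a convex probability density with respect to $\mu$. Under $\psi_{a,p}\,\mu$, the variable $R(a'z-t(p))$ converges in law, uniformly in $p$, to the distribution with density $ye^{-y}$ on $(0,\infty)$. Since $\nabla T_\rho=\rho T_\rho\nabla$, we also have, uniformly in $a$, $p$ and $\rho$,
\begin{equation}\label{eq:grad}
\int\big(\|z\|\,T_\rho\psi_{a,p}+\|\nabla T_\rho\psi_{a,p}\|\big)\,d\mu=O(R).
\end{equation}

A \emph{test function} is a sum $\psi=\sum_ap_a\psi_{a,p_a}$ over a $1/R$-separated set of unit vectors in $\R^D$, with $p_a\ge R^{-D-1}$ and $\sum_ap_a\le1$. It is \emph{simple} if $\psi=\psi_{a,1}$. Consider the property
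\begin{itemize}
\item[(T)] $T_{\rho_n}\psi_n$ is averaging whenever the $\psi_n$ are test functions and $R^2(1-|\rho_n|)\to\infty$,
\end{itemize}
and let (T$_1$) be the same property for simple test functions. Because the sequences are arbitrary, the convergence is uniform over $\psi$ and over $\rho$ with $R^2(1-|\rho|)\ge\omega_n$, for any given $\omega_n\to\infty$. Hence mixtures of such functions $T_\rho\psi$, with total weight at most one, are averaging too.

\begin{Lem}\label{lem:test}
Each of (b) and (c) implies \textup{(T)}, and (d) implies \textup{(T$_1$)}.
\end{Lem}

\begin{proof}
We first show that (b) implies \eqref{eq:sets} whenever $K_n=A_n^c$ is closed and convex. Suppose the left side of \eqref{eq:sets} stays away from zero along a subsequence. We may intersect $K_n$ with the closed ball of radius $2R$. As $K_n$ is convex and $\mu(K_n)\to1$, it contains a centered ball whose radius tends to infinity. So, along a further subsequence, the compact sets $K_{n_i}$ increase to $\R^D$. For $c_i>0$, the locally finite sum $G=\sum_ic_i\operatorname{dist}(\cdot,K_{n_i})$ is convex. The number $u_{n_i}=\max_{K_{n_i}}G$ depends only on $c_1,\dots,c_{i-1}$, and
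\[
K_{n_i}\subset\{G\le u_{n_i}\}\subset\{\operatorname{dist}(\cdot,K_{n_i})\le u_{n_i}/c_i\}.
\]
Choose the $c_i$ successively so large that the first and last sets differ in measure by at most $n_i^{-2}$. For the other $n$, take $u_n$ with $n\mu(G>u_n)\le1$. Then $G$ violates \eqref{eq:runs}, contrary to (b).

Now let $\psi$ be a test function. By \eqref{eq:contr} and the semigroup property, it suffices to treat $\rho=1-\kappa/R^2$ with $\kappa$ admissible. Note that
\begin{equation}\label{eq:aper}
\sup_{h\ne0,\ \|a\|=1}a'\Sigma_ha<1.
\end{equation}
Otherwise the supremum would be attained and some $\{a'W_k\}$ would be periodic, contradicting $r_h\to0$. We can thus partition the sphere into finitely many fixed pieces of diameter at most one, such that $a'\Sigma_hb\le\varrho$ for all $h\ne0$ and all $a,b$ in the same piece, with a constant $\varrho\in(0,1)$. By linearity, we may assume that all directions of $\psi$ lie in one piece.

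For two such directions put $t_a=t(p_a)$ and $t_b=t(p_b)$. Since $t_a,t_b=R+o(1)$,
\[
\frac{(t_a+t_b)^2}{2\|a+b\|^2}\ge\frac{t_a^2+t_b^2}4+\frac{R^2\|a-b\|^2}9-1.
\]
Using $x_+y_+\le(x+y)_+^2$ and $e^{-t_a^2/2}\le CRp_a/n$, we obtain
\[
p_ap_b\,\mu(\psi_{a,p_a}\psi_{b,p_b})\le Cn^2R^2\,\E\big((a+b)'W_0-t_a-t_b\big)_+^2\le Cn\sqrt{p_ap_b}\,e^{-R^2\|a-b\|^2/9}.
\]
By separation, $\sum_be^{-R^2\|a-b\|^2/9}\le C$, and therefore $\mu(\psi^2)\le Cn$.

For fixed $s>0$, let $A_s=\{\psi>ns\}$. It has a closed convex complement and lies in $\bigcup_a\{a'z>t_a\}$. Hence $n\mu(A_s)\le\min(1,Cs^{-2})$. It is isolated, since for $h\ne0$
\[
\P(W_0\in A_s,W_h\in A_s)\le\sum_{a,b}\ol\Phi\Big(\frac{t_a+t_b}{\sqrt{2+2\varrho}}\Big)\le n^{-2/(1+\varrho)+o(1)}.
\]
We claim that $nT_\rho\ind_{A_s}$ is averaging. Under (b), this follows from the first paragraph and Proposition \ref{pro:cox}. Under (c), it follows from \eqref{eq:trunc}. If (d) holds and $\psi$ is simple, then $A_s$ is a half-space with $n\mu(A_s)\to e^{-s}$, and Proposition \ref{pro:cox} applies again. Finally, $\psi=\int_0^\infty n\ind_{A_s}\,ds$, so
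\[
\E|\ol{T_\rho\psi}-\mu(\psi)|\le\int_0^\infty\E\big|\ol{nT_\rho\ind_{A_s}}-n\mu(A_s)\big|\,ds\to0
\]
by dominated convergence, the integrand being at most $2\min(1,Cs^{-2})$.
\end{proof}

\begin{Lem}\label{lem:density}
Property \textup{(T$_1$)} implies \eqref{eq:nec}.
\end{Lem}

\begin{proof}
Let $\beta=R/2$ and $e_a(z)=\exp(\beta a'z-\beta^2/2)$, for a unit vector $a$. Put $\rho(y)=(\beta+y/2)/t(1)$. Under $(T_{\rho(y)}\psi_{a,1})\mu$, the component orthogonal to $a$ is standard normal and independent of $a'z$. For fixed $y$, the law of $a'z$ is within $o(1)$ of $N(\beta+y/2,3/4)$ in total variation. Mixing over a standard normal $y$ gives $N(\beta,1)$. Thus $e_a$ is within $o(1)$ in $L^1(\mu)$ of
\[
\int_{|y|\le R/4}T_{\rho(y)}\psi_{a,1}\,\phi(y)\,dy,
\]
and so it is averaging.

Fix unit vectors $a,b$, and let $k$ be uniform on $\{1,\dots,n\}$ and independent of $W$. By the Cameron--Martin formula, the law of $(W_j\pm\beta\Sigma_{j-k}b)_{j\le n}$ has density $\ol{e_{\pm b}}$ with respect to that of $W$. These laws are therefore $o(1)$ apart in total variation. Evaluating $\ol{e_a}$ at the shifted samples gives
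\[
\frac1n\sum_je_a(W_j)\exp(\pm\beta^2a'\Sigma_{j-k}b)\to1\quad\text{in probability.}
\]
Average over the two signs and subtract $\ol{e_a}$. Since $\cosh x-1$ is positive and increasing for $x>0$, we get, for every $\eta>0$,
\[
\frac1n\sum_je_a(W_j)\ind\{R^2|a'\Sigma_{j-k}b|>\eta\}\to0\quad\text{in probability.}
\]
These variables are dominated by the uniformly integrable $\ol{e_a}$, so their means tend to zero. Letting $a,b$ run through a basis, we find that only $o(n^2)$ pairs have $R^2r_{j-k}>\eta$. Apply this with $2n$ in place of $n$, so that each lag $h\le n$ occurs in at least $n$ pairs, and use \eqref{eq:rGamma}.
\end{proof}

\subsection{From test functions to arbitrary functions}

The event in the exponent of \eqref{eq:sets} involves a longer window. Let $\wt W_k\in\R^N$ be a standardization of $(W_k,\dots,W_{k+\ell})$ whose first $D$ coordinates are $W_k$. We regard $\R^D$ as a subspace of $\R^N$, and test functions as functions on $\R^N$. By Lemma \ref{lem:density} and the analogue of \eqref{eq:rGamma}, (T$_1$) implies \eqref{eq:sparse} for $\wt W$.

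\begin{Lem}\label{lem:all}
Let $0\le f\le\epsilon n$ on $\R^N$, where $\epsilon=\epsilon_n\to0$. Suppose that $f$ is dominated by a function of the first $D$ coordinates whose $\mu$-integral is $O(1)$. If \textup{(T)} holds, or if \textup{(T$_1$)} holds and $R^{D-1}\epsilon^{1/12}\to0$, then $f$ is averaging along $\wt W$.
\end{Lem}

\begin{proof}
By the domination, the integral of $f$ over the points at distance more than $b_0$ from $\R^D$ tends to zero as $b_0\to\infty$, uniformly in $n$. So we may assume that $f$ vanishes there, for a fixed $b_0$. We may also assume $\mu(f)\le1$ and $\epsilon\ge R^{-12D}$. Put $\nu=f\mu$ and $\omega=\frac14\log(1/\epsilon)$. To \emph{discard} a set of $\nu$-measure $o(1)$ means to set $f$ to zero on it, which does not affect the conclusion. We construct the objects required in Proposition \ref{pro:convex}.

\medskip\noindent\emph{Step 1: directions and depth.} Discard $\{\|x\|>2R\}$. Take a maximal $1/R$-separated subset of the unit sphere of $\R^D$; it has $O(R^{D-1})$ elements. Let $a(x)$ be an element nearest to the direction of the projection of $x$ on $\R^D$. Then $a(x)'x\ge0$, and $x$ is within $b_0+2$ of the line spanned by $a(x)$. Put $p_a=\nu\{x:a(x)=a\}$, and discard the directions with $p_a<R^{-D}$. With $a=a(x)$, define the depth of $x$ by
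\[
\alpha(x)=R\big(t(p_a)-a'x\big).
\]
By \eqref{eq:mills}, $\nu\{a(x)=a,\ \alpha(x)\le\omega\}\le\epsilon e^{2\omega}p_a=\sqrt\epsilon\,p_a$, so we can discard $\{\alpha\le\omega\}$. Define $Q_x$ by \eqref{eq:Q} with $\Delta(x)=\min(1,\alpha(x)/R)$, and let
\[
K=\{z:a'z\le t(p_a)+\omega/R\ \text{ for all retained }a\}.
\]
Then $n\mu(K^c)\le e^{-\omega/2}$. If $\|s\|\le1$ and $x\pm s\in K$, then $|a(x)'s|\le\min(1,2\alpha(x)/R)\le2\Delta(x)$. So condition (i) of Proposition \ref{pro:convex} holds.

\medskip\noindent\emph{Step 2: a convex function for one point.} Fix a retained $x$ and write $a,\alpha,\Delta$ for its parameters. Suppose that $q\in[R^{-D-1},1]$ and $v=t(q)$ satisfy
\begin{equation}\label{eq:level}
R\,|v-t(p_a)|\le\alpha/2.
\end{equation}
Set
\[
I_x=\{\rho:|\rho v-a'x|\le\Delta/4\},\qquad w_x=\frac1{|I_x|}\int_{I_x}T_\rho\psi_{a,q}\,d\rho.
\]
For $\rho\in I_x$ we have
\begin{equation}\label{eq:rho}
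\rho\ge-1/(4v),\qquad\alpha/5\le R^2(1-\rho)\le2\alpha.
\end{equation}
We claim that
\begin{equation}\label{eq:lower}
w_x(z)\phi(z)\ge c/|Q_x|,\qquad z\in x+2Q_x.
\end{equation}
Put $\sigma=\sqrt\alpha/R$. Then $1/R\le\sigma\le2\Delta$, and by \eqref{eq:rho} the ratio $\sqrt{1-\rho^2}/\sigma$ is bounded above and below on $I_x$. Under $(T_\rho\psi_{a,q})\mu$, the component orthogonal to $a$ is standard normal. The component along $a$ is independent of it and distributed as $\rho\xi+\sqrt{1-\rho^2}\,\zeta$, where $\xi$ is independent of $\zeta$ and $\P(|\xi-v|\le1/R)\ge c$.

A point $z\in x+2Q_x$ has a bounded component orthogonal to $a$. Hence $T_\rho\psi_{a,q}(z)\phi(z)\ge c/\sigma$ for all $\rho\in I_x$ with $|\rho v-a'z|\le\sigma/16$. Since $|a'(z-x)|\le\Delta/8$, these $\rho$ make up a fraction $\sigma/(4\Delta)$ of $I_x$. So $w_x(z)\phi(z)\ge c/\Delta$, and \eqref{eq:lower} follows from $|Q_x|\ge c\Delta$.

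\medskip\noindent\emph{Step 3: deep points.} Call $x$ \emph{deep} if $\alpha(x)\ge3\log(1/p_{a(x)})$, and \emph{shallow} otherwise. For deep $x$, \eqref{eq:level} holds with $q=1$, by \eqref{eq:mills}. With this choice,
\[
w^{\rm deep}=\int_{\text{deep}}w_x\,\nu(dx)
\]
is averaging, by (T$_1$) and \eqref{eq:rho}.

A shallow point has $p_{a(x)}<e^{-\omega/3}=\epsilon^{1/12}$, so the shallow points have total mass $O(R^{D-1}\epsilon^{1/12})$. Under the second hypothesis of the lemma we discard them. Then $w=w^{\rm deep}$ satisfies condition (ii) of Proposition \ref{pro:convex}, by \eqref{eq:grad} and \eqref{eq:lower}, which completes the proof in that case.

\medskip\noindent\emph{Step 4: shallow points.} Assume (T). Shallow points have $\omega<\alpha<3D\log R$, and thus $\Delta=\alpha/R$. Divide them into classes $\{2^i\le\alpha<2^{i+1}\}$. Let $p_{a,i}$ be the $\nu$-mass of the points of class $i$ with direction $a$, and let $m_i=\sum_ap_{a,i}$. Discard class $i$ if $m_i<2^{-i}$, and discard the pair $(a,i)$ if $p_{a,i}<2^{-i}p_a$. The mass lost is $O(1/\omega)$.

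For the remaining pairs, $q_{a,i}=p_{a,i}/m_i$ satisfies
\[
R^{-D-1}\le2^{-i}p_a\le q_{a,i}\le2^ip_a,\qquad\sum_aq_{a,i}\le1.
\]
So $\psi^{(i)}=\sum_aq_{a,i}\psi_{a,q_{a,i}}$ is a test function. By \eqref{eq:mills}, $R|t(q_{a,i})-t(p_a)|\le i\le2^{i-1}$, so we may define $w_x$ with $q=q_{a,i}$. For $x$ in class $i$, \eqref{eq:rho} shows that
\[
I_x\subset J_i:=\{\rho:2^i/5\le R^2(1-\rho)\le2^{i+2}\},
\]
and $|I_x|=\Delta/(2v)\ge|J_i|/9$. Therefore $\int w_x\,\nu(dx)\le9w$, where the integral is over all retained points and
\[
w=w^{\rm deep}+\sum_i\frac{m_i}{|J_i|}\int_{J_i}T_\rho\psi^{(i)}\,d\rho.
\]
This is a mixture, with total weight at most one, of functions $T_\rho\psi$ with $R^2(1-|\rho|)\ge\omega/10$. It is convex, and it is averaging by (T). By \eqref{eq:grad} and \eqref{eq:lower}, it satisfies condition (ii) of Proposition \ref{pro:convex}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

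Clearly (a) implies (b). By Lemma \ref{lem:test}, each of (b) and (c) implies (T). By Lemma \ref{lem:all}, (T) implies (c). We now show that (T) implies \eqref{eq:sets} for all Borel sets $A=A_n$ with $n\mu(A)=O(1)$. This gives (a), also for transforms depending on $n$. It gives (d) as well, because half-spaces $\{a_n'z>t(\tau)\}$ are isolated by \eqref{eq:aper}.

Define $\wt A\subset A\times\R^{N-D}$ by
\[
\{\wt W_k\in\wt A\}=\{W_k\in A;\ W_{k+1},\dots,W_{k+\ell}\notin A\}.
\]
Two of these events at a lag between $1$ and $\ell$ are disjoint. At larger lags, \eqref{eq:hyper} bounds their joint probability by $\mu(A)^{2/(1+r)}$, where $r=\sup_{h>\ell}r_h<1$. So $\wt A$ is isolated for $\wt W$. Considering the last visit to $A$ up to time $n$, we see that
\[
0\le\P(\wt W_1,\dots,\wt W_n\notin\wt A)-\P(W_1,\dots,W_n\notin A)\le\ell\mu(A).
\]
By Proposition \ref{pro:cox}, it remains to show that $f=nT_\rho\ind_{\wt A}$ is averaging, where $\rho=1-\kappa/R^2$ for some $\kappa$ admissible for $\wt W$. This function is dominated by $nT_\rho\ind_A$, which depends only on the first $D$ coordinates. By \eqref{eq:trunc} we may replace $f$ by $f\ind\{f\le\epsilon n\}$ with $\epsilon=e^{-\kappa/4}$. Lemma \ref{lem:all} then applies.

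Finally, assume (d), so that (T$_1$) holds. The same argument proves (a), provided that some admissible $\kappa$ satisfies $R^{D-1}e^{-\kappa/48}\to0$. For $D=1$, every admissible $\kappa$ does. If $\Gamma(h)\log\log h\to0$, the canonical correlations of $\wt W$ beyond lag $e^R$ are $o(1/\log R)$, and we can take $\kappa=48D\log R$. \qed

\subsection{Proofs of Theorem \ref{thm:cov} and Example \ref{ex}}\label{sec:cov}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
(i) We verify (c). Adding a constant to $f$, we may assume $\mu(f)=1$. By \eqref{eq:hyper},
\[
\E f(W_0)f(W_h)\le(\sup f)^{2r_h/(1+r_h)}.
\]
This is $o(n)$ for each of the finitely many lags with $r_h>1/5$, and at most $n^{1/3}$ for the others. Hence
\begin{equation}\label{eq:short}
\frac1n\sum_{0\le h<\sqrt n}\E f(W_0)f(W_h)\to0.
\end{equation}
For $h\ge\sqrt n$ we use the bound $n^{2r_h}$. Then \eqref{eq:suff} gives $\E\ol f^{\,2}\le1+o(1)$, which proves (c).

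Under Berman's condition, $r_h\log n\to0$ uniformly for $h\ge\sqrt n$, by \eqref{eq:rGamma}. So \eqref{eq:suff} holds. If $\sum_h\|\Gamma(h)\|^p<\infty$, only $O(\sqrt n)$ lags have $r_h>n^{-1/(2p)}$. Each of them adds at most $n^{o(1)}$ to the sum in \eqref{eq:suff}, and the other terms are uniformly $o(1)$.

(ii) Each of (a)--(d) implies (T$_1$), so Lemma \ref{lem:density} gives \eqref{eq:nec}. For large $n$, some $h\in[n/2,n]$ then has $\|\Gamma(h)\|\log n\le\eta$. Under monotonicity, this yields $\|\Gamma(n)\|\log n\le\eta$.
\end{proof}

\begin{proof}[Verification of Example \ref{ex}]
At lags $h\ge n_i$ the covariance is at most $\sum_{j>i}g_j$, so \eqref{eq:mix} holds. We verify (c), again with $\mu(f)=1$. Let $n_{i-1}^2<n\le n_i^2$, and write $g=g_i$ and $Z=Z^{(i)}$. Then $gR^2\to\infty$. Put
\[
F_k=f(X_k)\ind\{Z_k^2\le5gR^2/4\}.
\]
Given $X_k=x$, the variable $Z_k$ is $N(\sqrt g\,x,1-g)$. Also $\mu(f\ind\{|x|>R\})\to0$. Hence $\E F_0\to1$.

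The density of $X_k$ given $Z_k=z$, relative to $\mu$, is at most $2e^{z^2/2}$. So $\E[F_k\mid Z]\le2n^{5g/4}$. For $\sqrt n\le h\le n$, the variables $F_0$ and $F_h$ are conditionally independent given $Z$, and thus $\E F_0F_h\le2n^{5g/4}$. They are independent except for at most $\min(n,n_i)/b_i\le n^{1-3g/2}$ of these lags. With \eqref{eq:short},
\[
\E\Big(\frac1n\sum_{k=1}^nF_k\Big)^2\le1+4n^{-g/4}+o(1)=1+o(1),
\]
and (c) follows.

Now take $n=n_i$ and fix $k\ge10$. At least $cn^{1-3g/2}/k$ lags $h\le n/k$ have correlation at least $0.9g$. For each of them, integrating the bivariate density over $[t(1),t(1)+1/R]^2$ gives, for large $i$,
\[
\P(X_0>t(1),X_h>t(1))\ge R^{-C}n^{-2+7g/4}.
\]
The expression in $D'(u_n)$ is thus at least $cR^{-C}n^{g/4}/k$, which tends to infinity along $n_i$. Smaller $k$ only enlarge the sum.
\end{proof}

\end{document}
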